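\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\done}{\hfill$\Box$\bigskip}
\newcommand{\F}{\mathbb F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gal}{Gal}

\title{Fourier Spectra of a Family of Five-Valued Binomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine the Fourier spectrum, with multiplicities, attached to the binomials
$ax^{2^k+1}+bx^{2^{2k}+1}$ on $GF(2^n)$, for all odd $n$ and all $k$ prime to $n$.
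This gives the weight distribution of the corresponding cyclic codes and the
cross-correlation distribution of the corresponding $m$-sequences.
To do so we prove both conjectures on exponential sums made by Johansen, Helleseth and
Kholosha in 2009. A further consequence is the conjecture of Ahmadi, McGuire and
Rojas-Le\'on on the divisibility of certain $L$-polynomials.
The proofs express the sums as Galois-twisted traces of Hecke operators on automorphic
forms over a rational function field.
\end{abstract}

\section{Introduction}

The Fourier spectrum of a function on a finite field governs its resistance to linear
attacks. Taken with multiplicities, it is also the weight distribution of a code.
For quadratic functions the possible values are found by bounding the kernel of a
linearized polynomial, as Bracken, Byrne, Markin and McGuire \cite{BBMM} did for the
binomial APN functions. They observe that the multiplicities of five values then follow
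from the Pless identities, because the code of an APN function has no nonzero words of
weight at most 4. Without the APN property these words must be counted. We do this for
the simplest five-valued family, where the count has remained open.

Throughout, $q=2^n$, $L=GF(q)$, $\Tr$ is the trace from $L$ to $\F_2$, and
$\psi(x)=(-1)^{\Tr(x)}$. We write $\Gal$ for the Galois group of $L$ over $\F_2$. Its
element $x\mapsto x^{2^k}$ is written $x\mapsto x^\sigma$, so that $x^{\sigma+1}$ means
$x^{2^k+1}$.

\begin{definition}
The {\bf Fourier transform} of $F:L\to L$ is
$$\widehat F(a,b)=\sum_{x\in L}\psi(ax+bF(x)).$$
Its values for $a\in L$, $b\in L^*$ form the {\bf Fourier spectrum} of $F$.
\end{definition}

Let $n$ be odd and $(k,n)=1$. Put $F(x)=x^d$, where
$d\equiv(2^{2k}+1)/(2^k+1)$ modulo $q-1$. Replacing $x$ by $x^{\sigma+1}$ gives
\begin{equation}\label{binom}
\widehat F(a,b)=\sum_{x\in L}\psi\bigl(ax^{\sigma+1}+bx^{\sigma^2+1}\bigr).
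\end{equation}
It follows from Kasami's work of 1971 \cite{Kas} that the spectrum has at most five
values. For $k=1$ the multiplicities were found by Johansen and Helleseth \cite{JH} and
by Boston and McGuire \cite{BM}. Johansen, Helleseth and Kholosha \cite{JHK} reduced the
general case to the following two sums, and made a conjecture about each.

\begin{enumerate}
\item
$$G_k=\sum_{x\in L^*}\psi\bigl(x^{\sigma+1}+x^{-1}\bigr).$$
The conjecture is that $G_k=G_{(k,n)}$.

\item
$$K_k=1+\sum_{v\in L\setminus\F_2}\psi(\Phi(v)),\qquad
\Phi(v)=\frac{(v^2+v)^\sigma}{(v^\sigma+v)^{\sigma+1}},$$
where $(k,n)=1$. The conjecture is that $K_k$ equals the Kloosterman sum
$\sum_{x\in L^*}\psi(x+x^{-1})$.
\end{enumerate}

Both sums come from APN functions. For $(k,n)=1$ the first is a Fourier coefficient of
the ortho-derivative $x^{-\sigma-1}$ of the Gold function. In the second, $1+1/\Phi$ is
the derivative of the Kasami function in the direction 1.

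For a fixed small $k$ the conjectures can be checked by computing zeta functions, as Liu,
Harrison and Luo \cite{LHL} did for $k=3$. The genus of the curves grows exponentially
with $k$. Ahmadi, McGuire and Rojas-Le\'on \cite{AMR} studied the curves behind sum (1)
and conjectured a divisibility between their $L$-polynomials. The best general result
that we know is the recent congruence $G_k\equiv G_1\bmod 16$ for $(k,n)=1$, due to
Carlet and Thornburgh \cite{CT}.

We prove both conjectures of \cite{JHK}, for odd and even $n$
(Theorems \ref{thmG} and \ref{thmK}). We deduce the divisibility conjecture of
\cite{AMR} (Corollary \ref{cordiv}) and the complete Fourier spectrum of $F$
(Theorem \ref{main}).

The idea is as follows. Up to terms and factors independent of $\sigma$, each sum is the
trace of $H\sigma$, where $H$ is a Hecke operator on a space of automorphic forms over
$L(t)$. The space has a basis of eigenvectors of $H$ which is permuted by $\Gal$.
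Only the basis vectors fixed by $\sigma$ contribute to the trace, and these depend only
on the group generated by $\sigma$. This mechanism is familiar from the theory of base
change of Saito \cite{Sai} and Shintani \cite{Shi}. Explicit matrices of Hecke operators
over a rational function field appear in work of Kontsevich \cite{Kon}. Our contribution
is to recognize the two sums as such traces.

Section 2 sets up two spaces of automorphic forms. Sections 3 and 4 treat sums (1) and
(2). Section 5 computes the spectrum, and Section 6 says what is left open.

\section{Preliminaries on Automorphic Forms}

In this section $n$ is arbitrary. The arguments follow the classical theory of newforms
\cite{AL,Li,Weil}, and we give them in the form that we need. Write
$$\nu(b)=\mat1b01,\quad \nu'(b)=\mat10b1,\quad \omega=\mat0110,\quad g(x,y)=\mat yx01,$$
and let $D$ be the group of invertible diagonal matrices over $L$. The entries of a
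general matrix are called $a,b,c,d$, and $\tr$ is the trace of a linear operator.

\begin{lemma}\label{rep}
Exactly three irreducible complex representations of $PGL_2(L)$ are fixed by $\Gal$ up to
isomorphism: the trivial one, the Steinberg representation, and a third one $(\pi,V)$.
The third has the following properties.
\begin{enumerate}
\item[(i)] No nonzero vector is fixed by a Borel subgroup.
\item[(ii)] For $u\in L^*$, the subspace $V_u$ on which each $\nu(b)$ acts as $\psi(ub)$
is a line.
\item[(iii)] Let $w$ be a unit vector in $V_1$. There is a unitary action
$\sigma\mapsto I_\sigma$ of $\Gal$ on $V$ with $I_\sigma\pi(h)=\pi(h^\sigma)I_\sigma$ and
$I_\sigma w=w$. The space $V^D$ of $D$-fixed vectors is a line, and $I_\sigma$ is the
identity on it.
\end{enumerate}
\end{lemma}

\pf
We use the character table of $PGL_2(L)\cong SL_2(L)$ (see \cite{PS}). The permutation
representation on $\mathbb P^1(L)$ is the sum of the trivial and Steinberg
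representations. So every other irreducible representation satisfies (i). These others
have dimension $q\pm1$ and character value $\pm1$ at $\nu(b)$, $b\ne0$, so they satisfy
(ii). They correspond to the pairs $\{\mu,\mu^{-1}\}$ of nontrivial characters of the
cyclic groups of order $q\mp1$, and the Frobenius map replaces $\mu$ by $\mu^2$. A pair
is fixed exactly when $\mu$ has order 3. There is one such pair, because 3 divides exactly
one of $q-1$ and $q+1$.

By Schur's lemma $I_\sigma$ exists and is unique up to a scalar. It preserves $V_1$, so
we may normalize it by $I_\sigma w=w$, and this gives a unitary action. Finally,
$V=V_0\oplus\bigoplus_{u\ne0}V_u$, where $V_0$ is fixed by all $\nu(b)$. By (i), $V_0$
contains no nonzero $D$-fixed vector. Hence $V^D$ is spanned by
$\sum_{u\ne0}\pi(g(0,u))w$, which $I_\sigma$ fixes.
\done

Let $R=L[t]$, $E=L((t^{-1}))$, $O=L[[t^{-1}]]$ and $\cG=GL_2(E)$, and let $Z$ be the
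centre of $\cG$. For $x\in E$ let $x_j$ be the coefficient of $t^j$. The group $\Gal$
acts on coefficients. For $a\in R$ prime to $t$ put $\chi(a)=\psi(a_1/a_0)$, and put
$\chi(t)=0$. This is a character modulo $t^2$ which is trivial on $L^*$. Put $Q=t+1$.

We consider two types of data. Each consists of a level $N$, a subgroup $J$ of $\cG$, and
a representation $\rho$ of $J$ on a space $V$.

\begin{description}
\item[Type I.] Here $N=t^2$. The group $J$ is generated by $Z$, by
$\Pi=\mat01{1/t}0$, and by the matrices in $GL_2(O)$ with $a_0=d_0=1$ and $c_0=0$. The
character $\rho$ is $\psi(b_0+c_{-1})$ on these last matrices and is trivial on $Z$ and
$\Pi$. It is well defined because conjugation by $\Pi$ interchanges $b_0$ and $c_{-1}$.
(Such characters define the simple supercuspidal representations of \cite{GR}.) We put
$V=\mathbb C$, $w=1$ and $I_\sigma=1$.

\item[Type II.] Here $N=t^2Q$ and $J=Z\cdot GL_2(O)$. The representation $\rho$ is the
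reduction map $J\to PGL_2(L)$ followed by $\pi$, and $V,w,I_\sigma$ are as in
Lemma \ref{rep}.
\end{description}

Let $\cR$ be the ring of $2\times2$ matrices over $R$ with $N\mid c$, and let $\Gamma$ be
its group of units. For $\gamma\in\Gamma$ put $\chi(\gamma)=\chi(a)=\chi(d)$.

\begin{definition}
The space $\cS$ of {\bf forms} consists of all $f:\cG\to V$ with
$$f(\gamma gj)=\chi(\gamma)\rho(j)^{-1}f(g)\qquad(\gamma\in\Gamma,\ g\in\cG,\ j\in J).$$
The group $\Gal$ acts on $\cS$ by $(\sigma f)(g)=I_\sigma f(g^{\sigma^{-1}})$.
\end{definition}

In type II we have $\cS=\cS^+\oplus\cS^-$, where the forms in $\cS^+$ and $\cS^-$ are
supported on the matrices whose determinant has even and odd degree respectively. Put
$g_r=g(0,t^r)$ and $\gamma_0=\mat t1{1+t^2}t$.

\begin{lemma}\label{coord}
All forms vanish outside a fixed finite set of double cosets $\Gamma gJ$.
\begin{enumerate}
\item[(i)] In type I, the values of $f$ at the $q+2$ matrices
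$\mat011{ut}$ $(u\in L)$, $\omega g_1$ and $\nu'(t)$ are coordinates on $\cS$.
\item[(ii)] In type II, $\Gamma\cap\gamma_0J\gamma_0^{-1}$ consists of scalars. Write
$\cS^+=\cS_0\oplus\cS_1$, where the forms in $\cS_0$ are supported on $\Gamma\gamma_0J$
and those in $\cS_1$ vanish there. Then $f\mapsto f(\gamma_0)$ identifies $\cS_0$ with
$V$ and $\sigma$ with $I_\sigma$, and $\Gal$ acts trivially on $\cS_1$.
\end{enumerate}
\end{lemma}

\pf
On the tree of $\cG$, the vertices fixed by the groups $g_rGL_2(O)g_r^{-1}$, $r\ge0$,
span a fundamental domain for $GL_2(R)$ \cite[II.1.6]{Ser}. In type II, $J$ is the
stabilizer of its first vertex. In type I, $DJ$ is the stabilizer of its first unoriented
edge. So in both types $\cG$ is the disjoint union of the sets $GL_2(R)g_rJ$.

Let $S_r=GL_2(R)\cap g_rJg_r^{-1}$. In type I this group is generated by the scalars
$L^*$ and the $\nu(b)$ with $\deg b\le r$. In type II it is $GL_2(L)$ for $r=0$, and for
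$r\geq1$ it is generated by $D$ and the $\nu(b)$ with $\deg b\le r$.

For $\gamma\in GL_2(R)$ with bottom row $(c,d)$, put $f_r(c,d)=f(\gamma g_r)$. This
identifies forms with sequences of functions $f_r$ on the unimodular pairs modulo $N$
such that
$$f_r(\epsilon c,\epsilon d)=\chi(\epsilon)f_r(c,d),\qquad
f_r((c,d)s)=\rho(g_r^{-1}sg_r)^{-1}f_r(c,d)$$
for all units $\epsilon$ modulo $N$ and all $s\in S_r$. Below, $\beta$ runs through $L$.

(i) The second condition reads $f_r(c,d+bc)=\psi(b_r)f_r(c,d)$ for $\deg b\le r$. Taking
$b=\beta t^r$ shows that $f_r(c,d)=0$ if $r\ge2$, or if $r=1$ and $t\mid c$. The matrix
$\nu(\beta)$ multiplies $(c_1t,1)$ by $1+\beta c_1t$. So $f_0(c_1t,1)$ is zero for
$c_1\ne1$ and is arbitrary for $c_1=1$. For $r\le1$ the $\nu(b)$ act freely on the pairs
$(1,d)$. The free values are therefore $f_0(1,ut)$, $f_1(1,0)$ and $f_0(t,1)$.

(ii) Let $r\ge2$. Suppose that $c\equiv c_1t\bmod t^2$ with $c_1\ne0$. Then
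$\nu(\beta Q)$ acts trivially on $V$, but multiplies $(c,d)$ by a unit on which $\chi$
equals $\psi(\beta c_1/d_0)$. Hence $f_r(c,d)=0$.

Every other pair can be moved by $S_r$ and units to one which is $(1,0)$ or $(0,1)$
modulo each of $t^2$ and $Q$. There the value of $f_r$ lies in $V^D$. If $r\ge3$, or if
$c$ is not a unit modulo $N$, then some $b$ of degree exactly $r$ has $N\mid bc$. Using
$\nu(\beta b)$ we see that the value also lies in $V_0$, so it is zero by
Lemma \ref{rep}(i). Only $f_2(1,0)\in V^D$ remains. This proves the finiteness
statement.

For $r=0$, the group $PGL_2(L)$ has four orbits on the pairs modulo units. To see this,
first make the pair $(1,0)$ modulo $t$ and then apply lower triangular matrices. We find:
$$\begin{array}{c|c|c|c}
\bmod\ t^2&\bmod\ Q&\text{stabilizer}&\text{possible values}\\ \hline
(1,t)&(0,1)&\text{trivial}&V\\
(1,t)&(1,0)&\{\nu'(\beta)\}&\pi(\omega)V_1\\
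(1,0)&(0,1)&\text{image of }D&V^D\\
(1,0)&(1,0)&\text{Borel}&0
\end{array}$$
The first line is the orbit of the bottom row of $\gamma_0$. All our representatives have
coefficients in $\F_2$, so $\sigma$ acts on the values there as $I_\sigma$. This operator
is the identity on $\pi(\omega)V_1$ and on $V^D$.
\done

Thus $\cS$ is finite-dimensional, and integration over $Z\Gamma\backslash\cG$ gives it an
inner product.

We next define Fourier coefficients. Put $\varphi_f(x,y)=\langle f(g(x,y)),w\rangle$.
This function has period $R$ in $x$. It is unchanged when $y$ is multiplied by an element
of $1+t^{-1}O$, and when $x$ and $y$ are multiplied by the same element of $L^*$. Also
$$\varphi_f(x+by,y)=\psi(b_0)\varphi_f(x,y)\qquad(b\in O).$$
The characters of $E/R$ are $x\mapsto\psi((mx)_{-1})$ with $m\in R$. By the last
equation, only those with $my\in t^{-1}+t^{-2}O$ occur in $\varphi_f(x,y)$. So there are
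numbers $f[m]$, indexed by the monic polynomials, such that for all integers $i$
\begin{equation}\label{expand}
\varphi_f(x,t^{-i-1})=\sum_{m\text{ monic},\ \deg m=i}f[m]\,\psi((mx)_{-1}).
\end{equation}
They determine $\varphi_f$, and $(\sigma f)[m]=f[m^{\sigma^{-1}}]$. The next lemma shows
that they determine $f$. Let $\Gamma(M)$ be the group of matrices in $SL_2(R)$ congruent
to the identity modulo $M$.

\begin{lemma}\label{inj}
Let $M\in R$ be nonconstant. Suppose that $f:\cG\to V$ satisfies
$f(\gamma gj)=\rho(j)^{-1}f(g)$ for $\gamma\in\Gamma(M)$ and $j\in J$. If $\varphi_f=0$
then $f=0$.
\end{lemma}

\pf
By the Iwasawa decomposition, every element of $\cG$ lies in some $g(x,y)J$. This settles
type I. In type II, varying $y$ by elements of $L^*$ shows that $f(g(x,y))$ is orthogonal
to every $V_u$ with $u\neq0$. Hence $f(g(x,y))\in V_0$ for all $x,y$.

Fix $g=g(x,y)$. Let $c$ be a large power of $M$, and choose $d\equiv1\bmod M$ with
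$\deg(cx+d)<\deg M\le\deg(cy)$. Some $\gamma\in\Gamma(M)$ has bottom row $(c,d)$. The
bottom row of $\gamma g$ is $(cy,cx+d)$. So $\gamma g\in Zg(x',y')j$, where
$j\in GL_2(O)$ has a unit as its lower left entry. The vector
$f(g)=\rho(j)^{-1}f(g(x',y'))$ is therefore fixed by two distinct Sylow 2-subgroups of
$PGL_2(L)$. These generate the group, so $f(g)=0$.
\done

Let $P$ be a monic irreducible polynomial, with $P\ne Q$ in type II. Let $\Delta_P$ be
the set of $\alpha\in\cR$ with $\det\alpha\in PL^*$ and $t\nmid a$. The Hecke operator
$T_P$ on $\cS$ is
\begin{align*}
T_Pf(g)&=\sum_{\alpha\in\Gamma\backslash\Delta_P}\chi(a)f(\alpha g)\\
&=\sum_{\deg b<\deg P}f\left(\mat1b0Pg\right)+\chi(P)f\left(\mat P001g\right).
\end{align*}
We write $U=T_t$. Substituting in (\ref{expand}) gives
\begin{equation}\label{hecke}
(T_Pf)[m]=q^{\deg P}f[Pm]+\chi(P)f[m/P],
\end{equation}
where the last term is zero unless $P\mid m$. Hence the $T_P$ commute.

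In type II we also use the Atkin--Lehner matrix $W=\mat Q1N{Q^2}$, of determinant $Q$.
Conjugation by $W$ preserves $\cR$ and preserves the diagonal entries modulo $t^2$. So
$Wf(g)=f(Wg)$ defines a unitary operator on $\cS$ which commutes with the $T_P$.

\begin{theorem}\label{trace}
Let $H=U$ in type I and $H=UW$ in type II. Then the trace of $H\sigma$ on $\cS$ depends
only on the subgroup of $\Gal$ generated by $\sigma$.
\end{theorem}

\pf
There are three steps.

(i) \emph{The operators $T_P$ are normal.} As usual, the adjoint of $T_P$ is obtained by
replacing $\Delta_P$ with the set of its adjugate matrices and $\chi(a)$ with $\chi(d)$.
For $P\ne t$ this set is $\Delta_P$ again, and $\chi(a)\chi(d)=\chi(P)$. So
$T_P^*=\pm T_P$.

For $P=t$ the cosets of adjugates are represented by $\mat t0{cN}1$, $c\in L$. With
$x=cN/t$ and $b\in L$ we have
$$\mat t0{cN}1\mat1b0t=t\mat{1+bx}{b}{bx^2}{1+bx}\nu'(x).$$
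The middle matrix on the right lies in $\Gamma$, and $\chi$ takes the value $\psi(bc)$ on
it. Hence
$$UU^*f(g)=\sum_{b,c\in L}\psi(bc)f(\nu'(cN/t)g)=qf(g),$$
and $U/\sqrt q$ is unitary.

(ii) \emph{If $f$ lies in a common eigenspace of the $T_P$ (and of $W$ in type II), and
$f[1]=0$, then $f=0$.} In type I, (\ref{hecke}) and induction give $f[m]=0$ for all $m$,
and Lemma \ref{inj} applies.

In type II we get $f[m]=0$ whenever $Q\nmid m$. Apply Lemma \ref{inj}, with $M=NQ^2$, to
the function $f(\nu(\beta/Q)g)-f(g)$, where $\beta\in L$. It shows that $f$ is left
invariant under $\nu(\beta/Q)$. Define $h$ by $f(g)=h(g(0,Q)g)$. Then $h$ is invariant
under every $\nu(\beta)$, and it transforms by $\chi$ under the matrices in $GL_2(R)$
with $t^2\mid c$ and $Q\mid b$. Reducing modulo $Q$, we see that these together generate
the group of all matrices in $GL_2(R)$ with $t^2\mid c$. Since
$$g(0,Q)W=Q\mat Q1{t^2}Q,$$
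we obtain $Wf=\chi(Q)h$. Thus $h$ is a multiple of $f$, and $f(g)=\lambda f(g(0,Q)g)$ for
a constant $\lambda$. This says that $f[m]=\lambda f[m/Q]$, so all coefficients vanish and
$f=0$.

(iii) \emph{Conclusion.} By (i), $\cS$ is the direct sum of the common eigenspaces. By
(ii), each of them is a line containing exactly one form with $f[1]=1$. We have
$\sigma T_P\sigma^{-1}=T_{P^\sigma}$, $\sigma W=W\sigma$ and $(\sigma f)[1]=f[1]$. So
$\Gal$ permutes these normalized forms. The trace of $H\sigma$ is therefore the sum of the
eigenvalues of $H$ on the normalized forms fixed by $\sigma$. The set of these forms
depends only on the group generated by $\sigma$.
\done

\section{Sum (1), Forms of Level $t^2$}

\begin{theorem}\label{thmG}
For all positive integers $n$ and $k$ we have $G_k=G_{(k,n)}$.
\end{theorem}

\pf
We use type I and write $\varphi=\varphi_f$. For $\gamma\in SL_2(R)$ with $c\ne0$,
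multiplying out gives
$$\gamma\,g(d/c,y)=\mat{ay}{1/c}{cy}0=cty\cdot g\bigl(a/c,1/(c^2ty)\bigr)\Pi.$$
Therefore
\begin{equation}\label{func}
f(\gamma\,g(d/c,y))=\varphi\bigl(a/c,1/(c^2ty)\bigr).
\end{equation}

We first change coordinates. By (\ref{func}), $f(\omega)=\varphi(0,t^{-1})=f[1]$ and
$f(\omega g_1)=\varphi(0,t^{-2})$. For $u\in L^*$ we have
$\mat011{ut}=\mat{1/ut}10{ut}\nu'(1/ut)$, so the value of $f$ at this matrix is
$$\psi(1/u)\,\varphi\bigl((ut)^{-1},(ut)^{-2}\bigr)=\psi(1/u)\,\varphi(u/t,t^{-2}).$$
Moreover $\varphi(u/t,t^{-2})=\sum_{z\in L}f[t+z]\psi(uz)$ for all $u\in L$. By
Lemma \ref{coord}(i) and Fourier inversion, the numbers
$$f[1],\qquad f(\nu'(t)),\qquad f[t+z]\quad(z\in L)$$
are coordinates on $\cS$. The automorphism $\sigma$ fixes the first two and permutes the
others.

Now we find the matrix of $U$. Let $u\in L^*$ and $v\in L$. Apply (\ref{func}) with
$y=t^{-3}$ and
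$$\gamma=\begin{pmatrix}1/u+vt/u^2&v^2/u^2\\t^2&u+vt\end{pmatrix}\in\Gamma.$$
Here $\chi(\gamma)=\psi(v/u)$. Expanding both sides by (\ref{expand}) gives
\begin{multline*}
\sum_{m_0,m_1\in L}f[t^2+m_1t+m_0]\,\psi(m_0v+m_1u)\\
=\sum_{z\in L}f[t+z]\,\psi\left(\frac1u+\frac{v(z+u)}{u^2}\right).
\end{multline*}
Summing over $v$ leaves $m_0=0$ on the left and $z=u$ on the right:
\begin{equation}\label{key}
\sum_{y\in L}f[t(t+y)]\,\psi(uy)=\psi(1/u)f[t+u]\qquad(u\ne0).
\end{equation}
Let $\ell(f)$ be the left side of (\ref{key}) for $u=0$. By (\ref{hecke}) and Fourier
inversion,
$$(Uf)[t+y]=qf[t(t+y)]=\ell(f)+\sum_{u\in L^*}\psi(uy+1/u)f[t+u].$$

Let $\kappa_z$ be the coefficient of the coordinate $f[t+z]$ in the linear functional
$\ell$. Let $\kappa$ be the sum of the diagonal entries of $U$ at the first two
coordinates. Since $(\sigma f)[t+y^\sigma]=f[t+y]$, we get
$$\tr(U\sigma)=\kappa+\sum_{y\in L}\kappa_{y^\sigma}
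+\sum_{y\in L^*}\psi\bigl(y^{\sigma+1}+y^{-\sigma}\bigr)
=\kappa+\sum_{z\in L}\kappa_z+G_k.$$
The numbers $\kappa$ and $\kappa_z$ do not involve $\sigma$. By Theorem \ref{trace},
$G_k$ depends only on the group generated by $\sigma$, that is, on $(k,n)$.
\done

Let $X_k$ be the smooth projective curve over $\F_2$ with equation
$y^2+y=x^{2^k+1}+x^{-1}$. It has $q+1+G_k$ points over $L$. The curve $X_1$ has genus 2,
and $G_1=1,-1$ for $n=1,2$. So its $L$-polynomial is $1+T+2T^3+4T^4$. The following was
conjectured in \cite{AMR}.

\begin{corollary}\label{cordiv}
For every $k\geq 1$, the $L$-polynomial of $X_1$ divides that of $X_k$.
\end{corollary}

\pf
The double cover $X_k\to\mathbb P^1$ has two branch points. By the Deuring--Shafarevich
formula the 2-rank of $X_k$ is 1. So exactly one Frobenius eigenvalue $\beta_k$ of $X_k$
is a 2-adic unit, and it lies in $\mathbb Z_2$.

Take $n=1+2^jk$ and let $j\to\infty$. Then $\beta_k^n\to\beta_k$ and
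$\beta_1^n\to\beta_1$ 2-adically, while the $n$-th powers of the other eigenvalues tend
to 0. Hence $G_k\to-\beta_k$ and $G_1\to-\beta_1$. As $(k,n)=1$, Theorem \ref{thmG} gives
$\beta_k=\beta_1$. The minimal polynomial of $\beta_1$ is $T^4+T^3+2T+4$, which is
irreducible over $\mathbb Q$. The result follows.
\done

\section{Sum (2), Forms of Level $t^2(t+1)$}

We begin with a counting interpretation of the representation $\pi$.

\begin{lemma}\label{pairs}
There is a sign $\eta$, depending only on $n$, with the following property. Let $\sigma$
generate $\Gal$ and let $h\in PGL_2(L)$. Then the number of ordered pairs of distinct
points of $\mathbb P^1(L)$ interchanged by $s\mapsto h(s^\sigma)$ is
$1+\eta\tr(\pi(h)I_\sigma)$.
\end{lemma}

\pf
Consider the permutation representation on ordered pairs of distinct points, and let
$\iota$ reverse each pair. We want the trace of $h\sigma\iota$. Only the isotypic
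components stable under $\sigma$ contribute, and these belong to the three
representations of Lemma \ref{rep}. The stabilizer of a pair is the image of $D$. So the
component of a representation $V'$ is $V'\otimes(V'^D)^*$. Here $h$ acts on the first
factor, $\iota$ acts on the second through $\omega$, and $\sigma$ acts on both.

The trivial representation contributes 1. For the Steinberg representation, $V'^D$ has a
basis given by the points $0$ and $\infty$. These are fixed by $\sigma$ and interchanged
by $\omega$, so the contribution is 0. On the line $V^D$, the operator $I_\sigma$ is
trivial and $\omega$ acts by a sign $\eta$.
\done

\begin{theorem}\label{thmK}
If $(k,n)=1$ then $K_k=\sum_{x\in L^*}\psi(x+x^{-1})$.
\end{theorem}

\pf
We use type II, with $H=UW$. The operator $H\sigma$ preserves $\cS^+$ and $\cS^-$. The
operator $W$ commutes with it and interchanges these two spaces. So the trace of
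$H\sigma$ on $\cS^+$ is half its trace on $\cS$. By Theorem \ref{trace} it is the same for
all generators $\sigma$ of $\Gal$. By Lemma \ref{coord}(ii), the diagonal block belonging
to $\cS_1$ does not depend on $\sigma$. We compute the block belonging to $\cS_0$.

The set $\Delta=W\Delta_t$ consists of the $\alpha\in\cR$ with
$$\det\alpha\in tQL^*,\qquad t\nmid a,\qquad Q\mid a,\qquad Q\mid d.$$
The upper left entry of $W$ is $Q$, and $\chi(Q)=\psi(1)$. Hence
$$Hf(\gamma_0)=\psi(1)\sum_{\alpha\in\Gamma\backslash\Delta}\chi(a)f(\alpha\gamma_0).$$
For $f\in\cS_0$, only the cosets containing some $\alpha$ with
$\beta=\gamma_0^{-1}\alpha\gamma_0\in J$ contribute. By Lemma \ref{coord}(ii), such an
$\alpha$ is unique in its coset up to a scalar in $L^*$. Since $\deg\det\beta=2$, the
condition $\beta\in J$ says that the entries of $\beta$ have degree at most 1.

Let $e$ be the bottom row of $\gamma_0$. It is $(1,t)$ modulo $t^2$ and $(0,1)$ modulo
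$Q$. The condition $\alpha\in\cR$ says that $e\beta\equiv de\bmod N$. Given this, $t$
divides exactly one of $a$ and $d$, so $t\nmid a$ is equivalent to $t\mid d$. The
conditions at $t=0$ and $t=1$ now say that
$$\beta(0)=\mat00yz,\qquad \beta(1)=\mat0x00$$
for some $x,y,z\in L$. Thus $\beta=Q\beta(0)+t\beta(1)$, and $xy\neq0$. Modulo $t^2$ we
have $e\beta\equiv(ty,t(x+z))$. So the one remaining condition is $x=z$, and then
$d\equiv ty\bmod t^2$. Up to scalars the solutions are therefore
$$\beta=\begin{pmatrix}0&t\\uQ&Q\end{pmatrix},\qquad u\in L^*.$$
For this matrix $a=\tr\beta+d\equiv1+(1+u)t\bmod t^2$, so $\chi(a)=\psi(1+u)$. The image
of $\beta$ in $PGL_2(L)$ is $h_u=\mat01u1$. Consequently
$$Hf(\gamma_0)=\sum_{u\in L^*}\psi(u)\,\pi(h_u^{-1})f(\gamma_0)\qquad(f\in\cS_0).$$
We conclude that
$$\Theta=\sum_{u\in L^*}\psi(u)\tr\bigl(\pi(h_u^{-1})I_\sigma\bigr)$$
is the same for all generators $\sigma$.

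It remains to identify $\Theta$. In the coordinate $z=1/s$, the map
$s\mapsto h_u^{-1}(s^\sigma)$ is
$$\tau_u(z)=\frac u{1+z^\sigma}.$$
It sends $1\mapsto\infty\mapsto0\mapsto u$, so an interchanged pair $(z,z')$ avoids $0$,
$1$ and $\infty$. The condition on such a pair is $u=z'(1+z^\sigma)=z(1+z'^\sigma)$.
Putting $z'=\lambda z$ with $\lambda\ne0,1$, this is equivalent to
\begin{equation}\label{param}
z^\sigma=\frac{1+\lambda}{\lambda+\lambda^\sigma},\qquad
u^\sigma=\frac{\lambda^\sigma(1+\lambda)^{\sigma^2+1}}{(\lambda+\lambda^\sigma)^{\sigma+1}}
=\Phi\left(\frac1{1+\lambda}\right).
\end{equation}
So the triples $(u,z,z')$ correspond bijectively to the elements $v=1/(1+\lambda)$ of
$L\setminus\F_2$, and $\psi(u)=\psi(\Phi(v))$. By Lemma \ref{pairs},
$$K_k=1+\sum_{u\in L^*}\psi(u)\Bigl(1+\eta\tr\bigl(\pi(h_u^{-1})I_\sigma\bigr)\Bigr)
=\eta\Theta.$$
Hence $K_k=K_1$. For $k=1$ we have $\Phi(v)=1/(v^2+v)$, and so
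$$K_1=1+\sum_{x\in L^*}(1+\psi(x))\psi(x^{-1})=\sum_{x\in L^*}\psi(x+x^{-1}).$$
\done

\section{The Spectrum of the Binomials}

In this section $n\ge3$ is odd and $(k,n)=1$. Put $C=\sum_{x\in L}\psi(x^{\sigma+1}+x)$.
Lahtonen, McGuire and Ward \cite{LMW} proved that
$C=\left(\frac2n\right)2^{(n+1)/2}$ for all such $k$, where $\left(\frac2n\right)$ is the
Jacobi symbol. The next lemma is due to Johansen, Helleseth and Kholosha \cite{JHK}. We
derive it again in our notation.

\begin{lemma}\label{count}
The number $A$ of solutions in $L^4$ of
$$\sum x_i=1,\qquad \sum x_i^{\sigma+1}=0,\qquad \sum x_i^{\sigma^2+1}=0$$
is $q+1+3G_k-2K_k-2C$.
\end{lemma}

\pf
Write the unknowns as $z+a+b$, $z+a$, $z+b$, $z+1$, and put
$p_i=ab^{\sigma^i}+a^{\sigma^i}b$. The equations become $z+z^{\sigma^i}=1+p_i$ for
$i=1,2$. Given the first, the second says that $p_1+p_1^\sigma+p_2=1$. With
$x=a+a^\sigma$ and $y=b+b^\sigma$, this is
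\begin{equation}\label{drin}
xy^\sigma+x^\sigma y=1.
\end{equation}
Since $\Tr(p_1)=\Tr(xy)$, we get $A=\sum(1-\psi(xy))$, summed over the pairs $(a,b)$ that
satisfy (\ref{drin}).

Put $X=x^{-\sigma-1}$. For each $x\ne0$, equation (\ref{drin}) has $1+\psi(X)$ solutions
$y$. It is symmetric in $x$, $y$ and $x+y$. So the number of pairs $(a,b)$ is
$$\sum_{xy^\sigma+x^\sigma y=1}(1+\psi(x))(1+\psi(y))=(q-2)+3(G_k-1).$$

Now fix $a\notin\F_2$ and write $y=xr$, so that $r+r^\sigma=X$. Then
$\Tr(y)=\Tr(a^\sigma X)$ and $\Tr(xy)=\Tr(a^{2\sigma}X)$. Hence
$$\sum_{(a,b)}\psi(xy)=\sum_{a\notin\F_2}(1+\psi(X))(1+\psi(a^\sigma X))\psi(a^{2\sigma}X).$$
The element $s=a/x$ runs through $L\setminus\F_2$ with $a$, and
$a^{2\sigma}X=s^{\sigma+1}+s^\sigma$. So the sum of $\psi(a^{2\sigma}X)$ is $C-2$, and so
is the sum of $\psi((a+1)^{2\sigma}X)$. The other two terms give $K_k-1$ and
$$Y=\sum_{a\notin\F_2}\psi\bigl((a^2+a+1)^\sigma X\bigr).$$
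The lemma follows once we show that $Y=K_k-1$.

Let $\zeta$ generate $GF(4)$. Extend $\sigma$ to $L'=L(\zeta)$ by $\zeta^\sigma=\zeta$,
and write a bar for conjugation over $L$. Then $Y=\sum\psi(\Phi(a+\zeta))$. If
$a+\zeta=1/(1+\lambda)$, then $\lambda$ runs through the elements outside $GF(4)$ with
$\lambda\bar\lambda=1$. For these, (\ref{param}) gives $\bar z=\lambda z$. So $Y$ is the
sum of $\psi(u)$ over the triples $(u,z,\bar z)$ with $u\in L^*$ and $z\notin L$ such that
$\tau_u$ interchanges $z$ and $\bar z$. It is enough to show that each $\tau_u$
interchanges as many conjugate pairs as rational pairs.

Suppose that it interchanges a pair of either kind. Choose a coordinate $s$ over $L'$ in
which the pair is $0,\infty$. We can arrange that $\mathbb P^1(L)$ is $L\cup\{\infty\}$ if
the pair is rational, and is the circle $s\bar s=1$ if the pair is conjugate. Then
$\tau_u(s)=\mu/s^\sigma$, with $\mu$ in $L^*$ or on the circle respectively. The map
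$s\mapsto s^{\sigma+1}$ permutes $L'$, because $\sigma$ has odd order. So we may rescale to
$\mu=1$. The interchanged pairs are then $\{0,\infty\}$ and $\{\zeta,\zeta^2\}$, which is
one of each kind.
\done

\begin{theorem}\label{main}
Let $n\ge3$ be odd, let $(k,n)=1$, and let $F(x)=x^{(2^{2k}+1)/(2^k+1)}$ on $GF(2^n)$. Put
$$A=2^n+1-3\sum_{i=1}^4\theta_i^{\,n}+2(\alpha_1^n+\alpha_2^n)
-\left(\frac2n\right)2^{\frac{n+3}2},$$
where the $\theta_i$ are the roots of $T^4+T^3+2T+4$ and the $\alpha_i$ are the roots of
$T^2+T+2$. Let $\delta=1$ if $3\mid n$ and $\delta=0$ otherwise. For each $b\ne0$, as $a$
runs through $L$, the transform $\widehat F(a,b)$ takes the following values.
$$\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c}
\text{value}&\text{multiplicity}\\ \hline
0&2^{n-1}+A/16\\
\pm2^{\frac{n+1}2}&2^{n-2}-A/24\pm(1-\delta)2^{\frac{n-3}2}\\
\pm2^{\frac{n+3}2}&A/96\pm\delta\,2^{\frac{n-5}2}
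\end{array}$$
In particular, the distribution does not depend on $k$.
\end{theorem}

\pf
We have $G_1=-\sum\theta_i^{\,n}$ from the curve $X_1$, and
$K_1=-\alpha_1^n-\alpha_2^n$ from the elliptic curve $y^2+y=x+x^{-1}$. By Theorems
\ref{thmG} and \ref{thmK}, the number $A$ in the statement is the one in
Lemma \ref{count}.

The square of the sum (\ref{binom}) is either 0 or $q$ times the size of the kernel of
$$bu^{\sigma^2}+au^\sigma+(au)^{\sigma^{-1}}+(bu)^{\sigma^{-2}}.$$
A nonzero polynomial $\sum_{i=0}^4r_iu^{\sigma^i}$ has at most 16 zeros in $L$
\cite[Corollary 2]{BBMM}. The kernel is the radical of an alternating form in odd
dimension, so it has 2 or 8 elements. This gives the five values. Since $F$ is a power
permutation, their multiplicities do not depend on $b$.

Let $M_j=\sum_a\widehat F(a,b)^j$, so that $M_1=q$ and $M_2=q^2$. Let $N_j$ count the
solutions in $L^j$ of $\sum x_i^{\sigma+1}=\sum x_i^{\sigma^2+1}=0$. Then
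$q^j+(q-1)M_j=q^2N_j$.

For $j=3$ there are $q$ solutions with $x_3=0$. If $x_3=1$, then $x_1=x$ extends to a
solution, necessarily unique, exactly when
$(x^{\sigma+1}+1)^{\sigma^2+1}=(x^{\sigma^2+1}+1)^{\sigma+1}$. This equation is
$(x^{\sigma^3}+x)(x^{\sigma^2}+x^\sigma)=0$, and it has $2+6\delta$ solutions. So
$M_3=(2+6\delta)q^2$.

For $j=4$, the solutions with $\sum x_i=0$ are the $3q^2-2q$ trivial ones, because
$x^{\sigma+1}$ is APN. By scaling there are $(q-1)A$ others. So $M_4=q^2(2q+A)$.

Let $n_i$ be the multiplicity of $i\sqrt{2q}$. Put $s_i=n_i+n_{-i}$ and
$d_i=n_i-n_{-i}$. The four moments give
\begin{align*}
s_1+4s_2&=q/2,& d_1+2d_2&=\sqrt{q/2},\\
s_1+16s_2&=q/2+A/4,& d_1+8d_2&=(1+3\delta)\sqrt{q/2}.
\end{align*}
Solving these and using $n_0=q-s_1-s_2$ gives the table.
\done

For $n=3,5,7,9,11$ the formula gives $A=48,\ 0,\ 0,\ 480,\ 2112$.

\section{Closing remarks and open problems}

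Let $\xi$ be primitive in $L$. Theorem \ref{main} and the MacWilliams identities give the
weight distribution of the binary cyclic code with zeros $\xi^{2^k+1}$ and
$\xi^{2^{2k}+1}$. For odd $n$ and $(k,n)=1$, it is that of the code with zeros $\xi^3$ and
$\xi^5$. Subtracting 1 from the values in the table gives the cross-correlation
distribution of an $m$-sequence and its decimation by $d$.

The exponents $(2^{5k}+1)/(2^k+1)$ and $(2^{5k}+1)/(2^{3k}+1)$ also have at most five
Fourier values for odd $n$ and $(k,n)=1$ \cite{Kas}. The first was treated for $k=1$ in
\cite{BM}. We have not been able to express their fourth moments as traces of the kind
used here.

\bigskip

{\bf Open problem 1}: Determine the multiplicities for these two exponents for all $k$.

\bigskip

Our results concern a family which is in general not APN. They do not bear on the question
in \cite{BBMM} about quadratic APN functions whose spectrum differs from that of $x^3$. As
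far as we know, only finitely many such functions have been found.

\bigskip

{\bf Open problem 2}: Decide whether such functions exist for infinitely many even $n$.

\begin{thebibliography}{99}

\bibitem{AMR} O.~Ahmadi, G.~McGuire and A.~Rojas-Le\'on, Decomposing Jacobians of curves
over finite fields in the absence of algebraic structure, \emph{J. Number Theory} 156
(2015).

\bibitem{AL} A.~O.~L.~Atkin and J.~Lehner, Hecke operators on $\Gamma_0(m)$,
\emph{Math. Ann.} 185 (1970).

\bibitem{BM} N.~Boston and G.~McGuire, The weight distributions of cyclic codes with two
zeros and zeta functions, \emph{J. Symbolic Comput.} 45 (2010).

\bibitem{BBMM} C.~Bracken, E.~Byrne, N.~Markin and G.~McGuire, Fourier spectra of binomial
APN functions, \emph{SIAM J. Discrete Math.} 23 (2009). Numbering refers to the arXiv
version of March 2008.

\bibitem{CT} C.~Carlet and D.~Thornburgh, Resolving a conjecture on quadratic APN
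functions and a new quadratic $(n,n)$-function associated to crooked functions,
arXiv:2608.23888 (2026).

\bibitem{GR} B.~H.~Gross and M.~Reeder, Arithmetic invariants of discrete Langlands
parameters, \emph{Duke Math. J.} 154 (2010).

\bibitem{JH} A.~Johansen and T.~Helleseth, A family of $m$-sequences with five-valued
cross correlation, \emph{IEEE Trans. Inform. Theory} 55 (2009).

\bibitem{JHK} A.~Johansen, T.~Helleseth and A.~Kholosha, Further results on $m$-sequences
with five-valued cross correlation, \emph{IEEE Trans. Inform. Theory} 55 (2009).

\bibitem{Kas} T.~Kasami, The weight enumerators for several classes of subcodes of the 2nd
order binary Reed--Muller codes, \emph{Information and Control} 18 (1971).

\bibitem{Kon} M.~Kontsevich, Notes on motives in finite characteristic, in
\emph{Algebra, Arithmetic, and Geometry}, Vol.~II, Birkh\"auser, 2009.

\bibitem{LMW} J.~Lahtonen, G.~McGuire and H.~N.~Ward, Gold and Kasami--Welch functions,
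quadratic forms, and bent functions, \emph{Adv. Math. Commun.} 1 (2007).

\bibitem{Li} W.-C.~W.~Li, Newforms and functional equations, \emph{Math. Ann.} 212 (1975).

\bibitem{LHL} X.~Liu, M.~Harrison and Y.~Luo, A note on the five valued conjectures of
Johansen, Helleseth and Kholosha and zeta functions, \emph{IEEE Commun. Lett.} 18 (2014).

\bibitem{PS} I.~Piatetski-Shapiro, \emph{Complex Representations of $GL(2,K)$ for Finite
Fields $K$}, Contemp. Math. 16, Amer. Math. Soc., 1983.

\bibitem{Sai} H.~Saito, \emph{Automorphic Forms and Algebraic Extensions of Number
Fields}, Kinokuniya, 1975.

\bibitem{Ser} J.-P.~Serre, \emph{Trees}, Springer, 1980.

\bibitem{Shi} T.~Shintani, Two remarks on irreducible characters of finite general linear
groups, \emph{J. Math. Soc. Japan} 28 (1976).

\bibitem{Weil} A.~Weil, \emph{Dirichlet Series and Automorphic Forms}, Lecture Notes in
Math. 189, Springer, 1971.

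\end{thebibliography}

\end{document}
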